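# Conformal dimension of Cantor Julia sets: moduli, cascades and parabolic implosion

Claude

*Autonomous unpublished manuscript*

## §1. Introduction.

A basic problem in the geometry of Julia sets is to decide how much of their dimension survives a quasisymmetric change of metric. A homeomorphism $h$ between metric spaces is $\eta$-*quasisymmetric* (qs), where $\eta$ is a homeomorphism of $[0,\infty)$, if
$$|hx-ha|\le\eta\big(|x-a|/|x-b|\big)\,|hx-hb|$$
for all distinct $x,a,b$. Pansu's *conformal dimension* $\operatorname{Cdim}X$ is the infimum of the Hausdorff dimensions of all qs images of $X$ (see [P], [He]). By Kovalev's theorem [K] it is either $0$ or at least $1$.

For hyperbolic Julia sets that are Cantor sets of circles this problem was studied by Haïssinsky and Pilgrim [HP] and by Qiu and Yang [QYa]. A hyperbolic Julia set that is a Cantor set is qs equivalent to the middle-thirds set [DS], so its conformal dimension is $0$. Cantor sets of positive conformal dimension exist [BT], [Ha], but to our knowledge no Julia set was known to be one of them.

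The natural candidates are the Cantor Julia sets containing a recurrent critical point, studied by Branner and Hubbard [BH2]. In degree three they have zero area (McMullen, see [BH2]), and Yang [Y] showed that they can have Hausdorff dimension $2$. His theorem gives no lower bound for the conformal dimension, since Hausdorff dimension is not a qs invariant.

We study polynomials of any degree with a Cantor Julia set and one non-escaping critical point, which is simple. This class contains all non-hyperbolic cubics with Cantor Julia set. We show that the conformal dimension is governed by the cascades of central returns in the principal nest. If the cascades are bounded, it equals $0$, however recurrent the critical point may be. In fact the Hausdorff dimension tends to $0$ under stretching (Theorem I). If the cascades are long, the conformal dimension is at least $1$ (Theorem II). For a generic parameter it equals $2$ (Theorem III). In particular, **in every degree $d\ge3$ there is a polynomial whose Julia set is a Cantor set, all of whose quasisymmetric images have Hausdorff dimension at least two.**

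These results fall short of a complete classification. The hypotheses of Theorems I and II are not exactly complementary, and we describe the gap at the end of §2. We also do not determine whether values in $[1,2)$ occur.

In §2 we set up the puzzle and bound its moduli. Theorem I is proved in §3, Theorem II in §4, and Theorem III in §5.

## §2. Principal nest and combinatorial moduli.

In §§2–4, $f$ is a polynomial of degree $d\ge3$ whose Julia set $J$ is a Cantor set containing exactly one critical point $c$, and $c$ is simple. The other critical points escape.

Let $G$ be the Green function of $J$. Choose $0<r<r'<dr$ so that $G>r'$ at the escaping critical points and $[r,r']$ contains no critical value of $G$. A *piece* of depth $k$ is a component of $\{G<d^{-k}r\}$. Pieces are Jordan disks, and any two are nested or disjoint. A piece $Q$ of depth $k\ge1$ is mapped onto a piece of depth $k-1$, with degree $2$ if $c\in Q$ and conformally otherwise.

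The *collar* of $Q$ is the adjacent component of $\{d^{-k}r<G<d^{-k}r'\}$. The collars are disjoint annuli. Put
$$\ell(Q)=1/\deg(f^k|Q).$$
The collar of $Q$ has modulus at least $\kappa\,\ell(Q)$, where $\kappa$ is the least modulus of a collar of depth $0$.

Join each piece $Q$ of positive depth to the piece of the preceding depth containing it by an edge of length $\ell(Q)$. This gives a metric tree below each piece of depth $0$ (compare [DM]). We denote its distance by $m$. The Grötzsch inequality gives
$$\operatorname{mod}(P\setminus\overline Q)\ge\kappa\,m(P,Q)\qquad\text{for }Q\subsetneq P.\tag{1}$$
An iterate that is conformal on a piece acts isometrically on the tree below that piece.

Let $V^0$ be the piece of depth $0$ containing $c$. Given $V^{n-1}$, let $\mathcal R_n$ be the family of components of the domain of the first return map to $V^{n-1}$. We call them *return domains* of level $n$. If one of them contains $c$, it is called *central* and denoted by $V^n$. Otherwise the construction stops. The sequence $V^0\supset V^1\supset\dots$ is the *principal nest* [L].

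The return map is conformal from each non-central domain onto $V^{n-1}$. Its central branch $g_n:V^n\to V^{n-1}$ has degree $2$. In the tree, $g_n$ doubles the length of the edges belonging to pieces that contain $c$, and preserves all other lengths.

Let $\mathcal L_n$ be the family of *landing domains*, that is, the components of the set of points of $V^{n-1}$ whose orbits meet $V^n$. They are the pullbacks of $V^n$ by finite words in the non-central branches, the empty word giving $V^n$ itself. The elements of $\mathcal R_{n+1}$ are the components of $g_n^{-1}(L)$, $L\in\mathcal L_n$. Set
$$m_n=m(V^{n-1},V^n),\qquad \tau_n=\inf\{m(L,L'):\ L\ne L'\in\mathcal L_n\}.$$
By induction on the length of the word,
$$m(V^{n-1},L)\ge m_n\qquad\text{for all }L\in\mathcal L_n.\tag{2}$$
Level $n$ is *central* if $g_nc\in V^n$.

The next lemma is a version for the tree of Lyubich's monotonicity of the asymmetric modulus, a quantity suggested by Kahn [L, §3]. We include a proof because we need all return domains, not only those meeting the critical orbit.

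**Lemma 1.** *We have $m_1\le\tau_1\le\tau_2\le\dots$. Suppose that $V^{n+1}$ exists. Then $m_{n+1}=m_n/2$ if level $n$ is central, and $m_{n+1}\ge m_1/4$ otherwise.*

**Proof.** Take distinct $L,L'\in\mathcal L_{n+1}$. Removing the common beginning of their words does not change their distance, so we may assume that they lie in distinct domains $W,W'\in\mathcal R_{n+1}$. By (2),
$$m(L,L')\ge m(W,W')+e\,m_{n+1},$$
where $e\in\{1,2\}$ is the number of non-central domains among $W,W'$. For $n=0$ this gives $\tau_1\ge m_1$.

Let $n\ge1$. The part of the path from $W$ to $W'$ that is doubled by $g_n$ has length at most $m_{n+1}$. So if $g_nW\ne g_nW'$, then $\tau_n\le m(W,W')+m_{n+1}$.

If $g_nW=g_nW'$, then $e=2$. The smallest piece $P$ containing $W$ and $W'$ contains $V^{n+1}$, and
$$\tau_n\le m(g_nW,g_nV^{n+1})\le m(P,W)+2m(P,V^{n+1})\le m(W,W')+2m_{n+1}.$$
In both cases $m(L,L')\ge\tau_n$.

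Now let $L=g_nV^{n+1}$. Then $m_{n+1}=m(V^{n-1},L)/2$. If level $n$ is central, then $L=V^n$. If not, (2) gives
$$\tau_n\le m(L,V^n)\le m(V^{n-1},L)+m_n\le2m(V^{n-1},L)=4m_{n+1}.\qquad\square$$

A *cascade* of length $N$ is a maximal string $a,a+1,\dots,a+N-1$ of central levels. Its map $g=g_a=f^p$ is quadratic-like, and $V^{a+j}=g^{-j}V^a$ for $j\le N$. We call $p$ the *period* of the cascade. Cascades are finite, since otherwise $g$ would have a connected Julia set inside $J$. By (1) and Lemma 1,
$$\operatorname{mod}(V^{a-1}\setminus\overline{V^a})\ge\kappa m_1/4.\tag{3}$$

We will use the following two conditions.

*(A)* $\inf_n m_n>0$. Equivalently, $2^{-N}m(V^{a-1},V^a)$ is bounded away from $0$ over all cascades.

*(B)* The infimum of $2^{-N}\operatorname{mod}(V^{a-1}\setminus\overline{V^{a+N}})$ over all cascades is $0$.

By Lemma 1, (A) holds if the nest is finite or the cascades have bounded length. An example is the Fibonacci cubic of [BH2]. We will see that (B) holds if $2^N/p$ is unbounded.

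The gap between the two conditions comes from the difference between combinatorial and conformal moduli. A map with cascades of slowly growing length may satisfy neither, and we do not treat such maps.

## §3. Short cascades.

For $t\ge1$ let $h_t$ be a quasiconformal map with Beltrami coefficient $\frac{t-1}{t+1}\,\bar\partial G/\partial G$ off $J$ and $0$ on $J$. This coefficient is invariant, so $f_t=h_tfh_t^{-1}$ is a polynomial. This is the *stretching* of [BH1].

**Theorem I.** *If $f$ satisfies (A), then $\dim_HJ(f_t)=O(1/t)$ as $t\to\infty$. In particular $\operatorname{Cdim}J=0$.*

**Outline.** Stretching multiplies the moduli of all collars by $t$. So it suffices to show that the space of ends of the tree has finite dimension. The difficulty is that every level halves the lengths along one ray, and a direct estimate would halve the exponent at every level. We avoid this by bounding the relevant sums from all base points at once. Halving then costs only an absolute constant.

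**Sums over the tree.** Fix $s>0$. For a family $\mathcal F$ of disjoint pieces and a point $x$ of the tree, possibly inside an edge, put
$$\Sigma(\mathcal F,x)=\sum e^{-s\,m(x,Q)},$$
where the sum runs over the $Q\in\mathcal F$ lying at or below $x$. Let
$$z_n=\Sigma(\mathcal R_n,V^{n-1}),\qquad y_n=\Sigma(\mathcal L_n,V^{n-1}).$$
Let $Z_n$ and $Y_n$ be the suprema of $\Sigma(\mathcal R_n,x)$ and $\Sigma(\mathcal L_n,x)$ over all $x$ at or below $V^{n-1}$.

**Lemma 2.** *If $z_n\le1/2$, then $y_n\le2e^{-sm_n}$ and $Y_n\le1+Z_ny_n$.*

**Proof.** Summing over words gives $y_n\le e^{-sm_n}\sum_kz_n^k$.

To estimate $\Sigma(\mathcal L_n,x)$, apply non-central branches to $x$ until it no longer lies at or below a non-central domain. This takes finitely many steps and does not change the sum. Now $V^n$ contributes at most $1$, and each non-central $W$ below $x$ contributes $e^{-s\,m(x,W)}y_n$. $\square$

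**Lemma 3.** *We have $Z_{n+1}\le9Y_n$ and $z_{n+1}\le14\,Y_n^{3/4}y_n^{1/4}$.*

**Proof.** Let $\Gamma$ be the ray of the tree that goes from $V^n$ through the pieces containing $c$. If $x\notin\Gamma$, then $g_n$ is an isometry below $x$, and $\Sigma(\mathcal R_{n+1},x)\le Y_n$.

If $x\in\Gamma$, mark points $x_0=x,x_1,\dots$ down $\Gamma$ at successive distances $1/s$. Suppose that the path from $x$ to $W\in\mathcal R_{n+1}$ leaves $\Gamma$, or ends, in the segment $[x_i,x_{i+1})$. Then
$$m(x,W)=i/s+m(x_i,W),\qquad m(g_nx_i,g_nW)\le m(x_i,W)+1/s.$$
A landing domain has at most two preimages under $g_n$. Therefore
$$\Sigma(\mathcal R_{n+1},x)\le2e\sum_{i\ge0}e^{-i}\,\Sigma(\mathcal L_n,g_nx_i)\le9Y_n.$$

If $x=V^n$, then $m(V^{n-1},g_nx_i)=2i/s$. Hence
$$\Sigma(\mathcal L_n,g_nx_i)\le\min(Y_n,e^{2i}y_n)\le e^{i/2}Y_n^{3/4}y_n^{1/4}.$$
Substituting this in the previous sum gives the second inequality. $\square$

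**Lemma 4.** *Under (A) there is an $s$ such that $z_n\le1/2$ and $y_n\le1/2$ on all levels.*

**Proof.** Let $D$ be the number of pieces of depth $1$. Choose $s$ so large that $2De^{-s/2}\le1/3$ and $2e^{-sm_n}\le10^{-8}$ for all $n$. We prove by induction that $z_n\le1/2$ and $Z_n\le18$.

Let $Q\subset V^0$ be a piece of depth $k$ containing an element of $\mathcal R_1$. For $0<j<k$ the piece $f^jQ$ is not contained in $V^0$, so it does not contain $c$. Hence $\deg(f^k|Q)\le2$. It follows that $\ell(Q)\ge1/2$ and that $Q$ contains at most $2D$ pieces of depth $k+1$. Thus $Z_1\le\sum_{j\ge0}3^{-j}$ and $z_1\le\sum_{j\ge1}3^{-j}=1/2$.

Assume the bounds on level $n$. Lemma 2 gives $y_n\le10^{-8}$ and $Y_n\le2$. Lemma 3 then gives $Z_{n+1}\le18$ and $z_{n+1}\le0.28$. $\square$

**Proof of Theorem I.** Let $Q$ lie in the piece $P$ of depth $0$. After stretching, (1) holds with $t\kappa$ in place of $\kappa$, so
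$$\operatorname{diam}h_t(Q)\le C_t\,e^{-2\pi\kappa t\,m(P,Q)}.$$
Call a set *thin* if it can be covered by pieces with arbitrarily small $\sum e^{-s\,m(P,Q)}$. The image under $h_t$ of a thin set has dimension at most $s/(2\pi\kappa t)$. The following subsets of $J$ are thin.

(i) The points that never enter $V^0$. The pieces containing them have $\ell=1$ and contain at most $D$ pieces of the next depth. So the cover of depth $k$ has sum $O((De^{-s})^k)$.

(ii) For each $n\ge1$, the points of $V^{n-1}$ that return to $V^{n-1}$ infinitely often and never enter $V^n$. Here $V^n=\emptyset$ if the nest has stopped. The pullbacks of $V^{n-1}$ by words of length $k$ in the non-central branches cover this set, with sum at most $z_n^k$.

(iii) If the nest is infinite, the points of $V^0$ that visit every $V^n$. They are covered by the domains of first landing in $V^n$. A first landing in $V^n$ is a composition of successive conformal landings in $V^1,\dots,V^n$. So the sum equals $y_1\cdots y_n$.

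Every orbit in $J$ meets one of these sets. Indeed, if it does not visit every $V^n$, consider the least $n$ for which it visits $V^n$ only finitely often. Preimages under $f_t$ and countable unions do not increase dimension, so $\dim_HJ(f_t)\le s/(2\pi\kappa t)$. Finally, $h_t$ is quasisymmetric. $\square$

## §4. Long cascades.

**Theorem II.** *If $f$ satisfies (B), then $\operatorname{Cdim}J\ge1$. Condition (B) holds if $2^N/p$ is unbounded over the cascades of $f$.*

**Linked sets.** Call a compact metric space with more than one point $\varepsilon$-*linked* if
$$\operatorname{dist}(A,B)\le\varepsilon\min(\operatorname{diam}A,\operatorname{diam}B)$$
for every partition into two non-empty closed sets $A,B$.

An $\eta$-qs image of an $\varepsilon$-linked space is $\eta(2\varepsilon)$-linked. To see this, take a closest pair $a\in A$, $b\in B$. Apply the definition of quasisymmetry to $a,b$ and a point of $A$ at distance at least $\frac12\operatorname{diam}A$ from $a$. Then do the same for $B$.

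**Lemma 5.** *An $\varepsilon$-linked space $X$ has Hausdorff dimension at least $1-o(1)$ as $\varepsilon\to0$.*

**Proof.** Let $x\in X$, $R\le\frac13\operatorname{diam}X$ and $\rho=2\varepsilon R$. The points that can be joined to $x$ by chains with steps at most $\rho$ form an open and closed set. This set is not contained in the closed ball $B(x,R)$, since otherwise it would give a partition violating the definition.

So for $0\le j<M=\lfloor1/(8\varepsilon)\rfloor$ there is a point $x_j$ with $|x_j-x|\in[4j\rho,(4j+1)\rho]$. The balls $B(x_j,\rho)$ lie in $B(x,R)$, at mutual distances at least $\rho$. Repeat the construction in each of them and distribute mass equally. This gives $\dim_HX\ge\log M/\log(1/2\varepsilon)$. $\square$

Let $J_b$ and $G_b$ be the Julia set and the Green function of $z^2+b$.

**Lemma 6.** *For every $\varepsilon\in(0,1)$, the set $J_b$ is $\varepsilon$-linked whenever $G_b(0)$ is positive and sufficiently small.*

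**Proof.** Suppose that $J_b=A\sqcup B$ with $\delta=\operatorname{dist}(A,B)>\varepsilon\operatorname{diam}A$. In a hexagonal grid with cells of diameter $\delta/4$, take the cells meeting the $\delta/4$-neighborhood of $A$. Their union is bounded by disjoint Jordan curves, of total length $O(\delta/\varepsilon^2)$, at distance at least $\delta/4$ from $J_b$. One of these curves, $\gamma$, separates $J_b$. Harnack's inequality gives $|\nabla\log G_b|\le8/\delta$ on $\gamma$. Hence
$$I:=\int_\gamma|\nabla\log G_b|\,ds=O(\varepsilon^{-2}).$$

The set $\{G_b\le2^{-k}G_b(0)\}$ consists of $2^k$ filled figure eights. Each lobe contains one eight of the next depth and has harmonic measure $2^{-k-1}$. For large $k$ the eights miss $\gamma$. So there is an eight of maximal depth $k$ that contains points of $J_b$ on both sides of $\gamma$.

By maximality, the part of $J_b$ in one of its lobes lies inside $\gamma$. The flux of $\nabla G_b$ through $\gamma$ is therefore at least $2\pi\,2^{-k-1}$. The curve $\gamma$ meets this eight, so $G_b\le e^I2^{-k}G_b(0)$ on $\gamma$. Thus the flux is at most $Ie^I2^{-k}G_b(0)$. We conclude that $Ie^IG_b(0)\ge\pi$, which bounds $G_b(0)$ from below in terms of $\varepsilon$. $\square$

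**Proof of Theorem II.** Consider a cascade with map $g:V^a\to V^{a-1}$, and put $M=\operatorname{mod}(V^{a-1}\setminus\overline{V^{a+N}})$. Let $U$ be the disk bounded by the core curve of the annulus $V^{a-1}\setminus\overline{V^a}$.

By (3), the fundamental annulus between $\partial U$ and $\partial(g^{-1}U)$ has definite modulus. Its boundary curves have collars of definite modulus on which $g$ is a covering. So the straightening of [DH] has dilatation bounded by a constant $K$ independent of the cascade. It gives a $K$-quasiconformal map
$$h:U\to\{G_b<R\}$$
conjugating $g$ to $z^2+b$. Since $V^a$ is well inside $U$, the map $h$ is uniformly quasisymmetric on $J(g)$.

We have $g^Nc\in U$, so $G_b(0)<2^{-N}R$. Also $G_b(0)>0$, as $J(g)\subset J$ is disconnected. The annulus $\{2^{-N}R<G_b<R\}$ has modulus at least $R/4\pi$. Its preimage under $h$ lies in $V^{a-1}$ and surrounds $V^{a+N}$. Hence $R\le4\pi KM$, and
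$$G_b(0)\le4\pi K\,2^{-N}M.$$

By (B) and Lemma 6, $J$ contains $\varepsilon$-linked sets $J(g)$ for arbitrarily small $\varepsilon$. The same is then true of every qs image of $J$, and Lemma 5 shows that such an image has dimension at least $1$.

For the last assertion, let $\beta$ be a fixed point of $g$. It is repelling and lies in $V^{a+N}$. Since $1<|g'(\beta)|\le C^p|\beta-c|$, we have $\operatorname{diam}V^{a+N}\ge C^{-p}$. Therefore $M=O(p)$. $\square$

## §5. Generic parameters.

Let $f_u$ be a holomorphic family of polynomials of degree $d\ge3$ over a disk. Assume that $f_u$ has a simple critical point $c(u)$ and that all its other critical points escape. The *bifurcation locus* $\mathcal B$ is the boundary of the set of $u$ for which $c(u)$ has a bounded orbit.

An example is $f_u(z)=Rz^2(1-z^{d-2})+u$, with $|u|<2$ and $R$ large. Here $\mathcal B\ne\emptyset$, since the critical point $0$ is fixed for $u=0$ and escapes for $u=3/2$.

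**Theorem III.** *For all $u$ in a dense $G_\delta$ subset of $\mathcal B$, the Julia set of $f_u$ is a Cantor set of conformal dimension $2$.*

**Strategy.** A quasisymmetric map can lower the dimension of a hyperbolic Cantor set, but only slightly if the pieces of each generation form a large square array. We produce such arrays by imploding a parabolic point with many petals. The use of implosion together with Baire's theorem goes back to Shishikura [S1]. The same lattice of pieces underlies McMullen's lower bound $2q/(q+1)$ for the Hausdorff dimension [McM1].

**Arrays.** Let $D$ be a round disk. Let $\varphi_{jk}$, $1\le j,k\le N$, be univalent maps defined near $\overline{2D}$, such that the sets $\varphi_{jk}(\overline{2D})$ are disjoint and contained in $D$. Let $E$ be the limit set of this system, and put $E_{jk}=\varphi_{jk}(E)$. We call the system a $(q,A,N)$-*array* if for all $j<N$ and all $k$
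$$\operatorname{diam}(E_{jk}\cup E_{j+1,k})<AN^{1/q}\operatorname{diam}E_{jk},\qquad\operatorname{diam}E<A\operatorname{diam}(E_{1k}\cup E_{Nk}).\tag{4}$$

A polynomial *has an array* if the $\varphi_{jk}$ can be taken to be inverse branches of its iterates. Then $E$ lies in its Julia set. Having a $(q,A,N)$-array is stable under perturbation and invariant under affine conjugacy.

Call a map $\Lambda$-qs if it is quasisymmetric with $\eta(x)=\Lambda\max(x^\Lambda,x^{1/\Lambda})$. Julia sets are uniformly perfect [MR]. So every qs map of a Julia set is $\Lambda$-qs for some $\Lambda$ [He, Theorem 11.3].

**Lemma 7.** *Let $1\le\alpha<2$ and $q>\Lambda\alpha/(2-\alpha)$. If $N$ is large enough in terms of $\alpha,\Lambda,q,A$, then every $\Lambda$-qs image of the limit set of a $(q,A,N)$-array has dimension at least $\alpha$.*

**Proof.** Let $h$ be $\Lambda$-qs on $E$. Consider a cylinder $P=\varphi(E)$, where $\varphi$ is a composition of the $\varphi_{jk}$, and its children $P_{jk}=\varphi(E_{jk})$. By the Koebe theorem they satisfy (4) with $A'=CA$ in place of $A$, where $C$ is an absolute constant.

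For $S\subset T$ we have $\operatorname{diam}hT\le2\eta(\operatorname{diam}T/\operatorname{diam}S)\operatorname{diam}hS$ [He, Proposition 10.8]. Hence for each row $k$,
$$\operatorname{diam}hP\le2\eta(A')\sum_{j<N}\operatorname{diam}h(P_{jk}\cup P_{j+1,k})\le B\sum_j\operatorname{diam}hP_{jk},$$
where $B=4\Lambda^2A'^{\,2\Lambda}N^{\Lambda/q}$. Apply Hölder's inequality in each row and add the $N$ rows. For large $N$ we get
$$\sum_{j,k}(\operatorname{diam}hP_{jk})^\alpha\ge N^{2-\alpha}B^{-\alpha}(\operatorname{diam}hP)^\alpha\ge(\operatorname{diam}hP)^\alpha.$$

Now divide the mass of each $hP$ among its children in proportion to $(\operatorname{diam}hP_{jk})^\alpha$. This defines a measure $\nu$ on $hE$ with $\nu(hP)=O((\operatorname{diam}hP)^\alpha)$.

By the Koebe theorem and quasisymmetry, distinct children of $hP$ are at distance at least $\delta\operatorname{diam}hP$ from each other, with $\delta>0$ independent of $P$. A set $S\subset hE$ with more than one point meets two children of the smallest $hP$ containing it. So $\nu(S)=O((\operatorname{diam}S)^\alpha)$, and the mass distribution principle applies. $\square$

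**Parabolic implosion.** Let $P_\lambda(z)=\lambda z+z^2$ and $\lambda_0=e^{2\pi i/q}$, where $q\ge2$. Put $F=P_{\lambda_0}^q$ and $J_0=J(F)$. We use the following standard facts (see [La], [D], [S1], [S2]).

(a) The inverse Fatou coordinate of a repelling petal of $F$ extends to an entire function $\Psi$ with $\Psi(w+1)=F(\Psi(w))$. As $w\to\infty$ in the sector $|\arg(-w)|\le\pi/4$, we have $\Psi'(w)\sim C(-w)^{-1-1/q}$ and $\Psi(w)\to0$. The map $\Psi$ sends an upper half-plane into a component $U$ of the parabolic basin, and a lower half-plane into a different component.

(b) The map $F|U$ has one critical point $\omega$. Let $\Phi:U\to\mathbb C$ be the attracting Fatou coordinate, and let $\Omega$ be the component of $\Psi^{-1}U$ containing an upper half-plane. The horn map $\Phi\circ\Psi:\Omega\to\mathbb C$ commutes with $w\mapsto w+1$ and is asymptotic to a translation as $\operatorname{Im}w\to+\infty$. Its inverse branches continue along all paths avoiding $\Phi(\omega)+\mathbb Z$.

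(c) (Lavaurs' theorem.) There are integers $k_n\to\infty$ and holomorphic functions $\lambda_n(\sigma)\to\lambda_0$, defined on disks exhausting $\mathbb C$, such that
$$P_{\lambda_n(\sigma)}^{k_n}(z)\to\mathcal E_\sigma(z):=\Psi(\Phi(z)+\sigma)$$
locally uniformly for $(\sigma,z)\in\mathbb C\times U$.

**Lemma 8.** *For every $q\ge2$ there is an $A=A(q)$ with the following property. For all large $N$, some polynomial $z^2+b$ with $b$ on the boundary of the Mandelbrot set has a $(q,A,N)$-array.*

**Proof.** *Step 1: the phase.* The set $\Psi^{-1}J_0$ is closed, is invariant under $w\mapsto w+1$, and lies in a horizontal strip. Let $w_0$ be one of its lowest points. Put
$$\sigma_0=w_0-\Phi(\omega),\qquad\Pi=\{\operatorname{Im}w>\operatorname{Im}w_0\}.$$
The open half-plane below $\Pi$ is mapped by $\Psi$ into a bounded Fatou component other than $U$. So $\Pi$ contains both $\Omega$ and the preimage of the basin of infinity. In particular $\Pi$ meets $\Psi^{-1}J_0$.

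By (b), the inverse branch of $\Phi\circ\Psi+\sigma_0$ near $+i\infty$ extends to a univalent map $\theta:\Pi\to\Omega\subsetneq\Pi$. It satisfies
$$\mathcal E_{\sigma_0}\circ\Psi\circ\theta=\Psi.$$
In the coordinate $e^{2\pi iw}$, the map $\theta$ is a non-surjective self-map of a disk fixing the center. By the Schwarz lemma and Koenigs' theorem, there are a number $\tau$ with $\operatorname{Im}\tau>0$ and a univalent function $\chi$ such that
$$\theta^k(w)-k\tau\to\chi(w)\quad\text{locally uniformly on }\Pi.$$

*Step 2: the array in the limit.* The iterated preimages of $0$ are dense in $J_0$, and $\Pi$ is invariant under integer translations. So there is a point $w_*\in\Pi$ with $\Psi(w_*)=0$. As $F$ has no critical points on $J_0$, we have $\Psi'(w_*)\ne0$.

Let $D$ be a small disk centered at $0$, and let $\psi:\overline{3D}\to\Pi$ be the branch of $\Psi^{-1}$ with $\psi(0)=w_*$. We choose $D$ so small that the translates of $\chi\psi(\overline{3D})$ by the lattice $\mathbb Z+\tau\mathbb Z$ are disjoint. Fix an integer $l>5|\tau|+1$ and define
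$$\varphi_{jk}(z)=\Psi\big(\theta^{N+k}(\psi z)-lN-j\big),\qquad1\le j,k\le N.$$

In what follows, constants depend only on $q$. The argument of $\Psi$ in this formula equals
$$(N+k)\tau-lN-j+\chi\psi(z)+o(1).$$
For large $N$ these points lie in a convex subset of the sector in (a), on which $|w|\asymp N$. There $\arg\Psi'$ varies by at most $3\pi/4+o(1)$. Hence
$$|\Psi(w)-\Psi(w')|\asymp N^{-1-1/q}|w-w'|,\qquad|\Psi(w)|\asymp N^{-1/q}.$$

It follows that the $\varphi_{jk}$ are univalent and that the sets $\varphi_{jk}(\overline{2D})$ are disjoint and contained in $D$. Moreover,
$$\operatorname{diam}E\asymp\operatorname{diam}(E_{1k}\cup E_{Nk})\asymp N^{-1/q},$$
$$\operatorname{diam}(E_{jk}\cup E_{j+1,k})\asymp N^{-1-1/q},\qquad\operatorname{diam}E_{jk}\asymp N^{-1-2/q}.$$
So (4) holds with some $A=A(q)$.

*Step 3: perturbation.* We have
$$\mathcal E_{\sigma_0}^{N+k}\circ F^{lN+j}\circ\varphi_{jk}=\mathrm{id},$$
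and each application of $\mathcal E_{\sigma_0}$ here takes place in $U$. By (c), there is a disk $\Delta$ around $\sigma_0$ such that $P_{\lambda_n(\sigma)}$ has a $(q,A,N)$-array for all $\sigma\in\Delta$ and all large $n$.

The point $F(\omega)$ lies on the critical orbit of $P_{\lambda_0}$. So suitable iterates of the critical point of $P_{\lambda_n(\sigma)}$ converge to $\Psi(\Phi(\omega)+1+\sigma)$. This non-constant function of $\sigma$ maps $\sigma_0$ into $J_0$. Its image of $\Delta$ therefore contains both an escaping point and a repelling periodic point of $F$.

By Hurwitz's theorem, for large $n$ the critical orbit of $P_{\lambda_n(\sigma)}$ escapes for some $\sigma\in\Delta$ and is bounded for another. Since $\Delta$ is connected, some $P_{\lambda_n(\sigma)}$ with $\sigma\in\Delta$ is affinely conjugate to a polynomial on the boundary of the Mandelbrot set. $\square$

**Proof of Theorem III.** Fix $q$ and a large $N$. Let $O_{q,N}$ be the open set of parameters $u$ for which $f_u$ has a $(q,A(q),N)$-array. We claim that it meets $\mathcal B$ in a dense subset.

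We use McMullen's universality theorem [McM2]. In any open set meeting $\mathcal B$, it provides iterates of $f_u$ which, after rescaling the variable and the parameter, converge to $z^e+\xi$ uniformly on compact subsets of $\mathbb C^2$. The exponent $e$ is the local degree of an iterate at a strictly preperiodic critical point, so here $e=2$.

Take $b$ from Lemma 8. A small disk of parameters $\xi$ around $b$ then corresponds to disks of parameters $u$ contained in $O_{q,N}$. The $\xi$-disk contains a center of a hyperbolic component and a Misiurewicz parameter, and both persist by Hurwitz's theorem. So the $u$-disks eventually contain a parameter at which $c(u)$ is periodic and another at which it lands on a repelling cycle. Hence they meet $\mathcal B$, which proves the claim.

By Baire's theorem, a generic $u\in\mathcal B$ belongs to all the sets $O_{q,N}$. By Lemma 7, every qs image of $J(f_u)$ then has dimension at least $\alpha$ for every $\alpha<2$. Thus $\operatorname{Cdim}J(f_u)=2$.

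It remains to see that $J(f_u)$ is generically a Cantor set. Take a repelling periodic point moving holomorphically over a parameter disk. By Montel's theorem, the parameters at which $c(u)$ lands on it are dense in the part of $\mathcal B$ in that disk. So for generic $u\in\mathcal B$ the orbit of $c(u)$ accumulates on all repelling cycles, and is dense in $J(f_u)$.

The filled Julia set has infinitely many components, so the component of $c(u)$ cannot be periodic. A polynomial Julia set is a Cantor set when no component of the filled Julia set containing a critical point is periodic ([BH2] in degree three, [QYi] and [KS] in general). This completes the proof. $\square$

## References.

[BT] C. Bishop & J. Tyson. Locally minimal sets for conformal dimension. Ann. Acad. Sci. Fenn. Math. **26** (2001).

[BH1] B. Branner & J. H. Hubbard. The iteration of cubic polynomials, Part I. Acta Math. **160** (1988).

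[BH2] B. Branner & J. H. Hubbard. The iteration of cubic polynomials, Part II. Acta Math. **169** (1992).

[DS] G. David & S. Semmes. Fractured fractals and broken dreams. Oxford University Press, 1997.

[DM] L. DeMarco & C. McMullen. Trees and the dynamics of polynomials. Ann. Sci. Éc. Norm. Sup. **41** (2008).

[D] A. Douady. Does a Julia set depend continuously on the polynomial? Proc. Sympos. Appl. Math. **49** (1994).

[DH] A. Douady & J. H. Hubbard. On the dynamics of polynomial-like mappings. Ann. Sci. Éc. Norm. Sup. **18** (1985).

[HP] P. Haïssinsky & K. Pilgrim. Quasisymmetrically inequivalent hyperbolic Julia sets. arXiv:1011.5473.

[Ha] H. Hakobyan. Conformal dimension: Cantor sets and Fuglede modulus. Int. Math. Res. Not. (2010).

[He] J. Heinonen. Lectures on analysis on metric spaces. Springer, 2001.

[K] L. Kovalev. Conformal dimension does not assume values between zero and one. Duke Math. J. **134** (2006).

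[KS] O. Kozlovski & S. van Strien. Local connectivity and quasi-conformal rigidity of non-renormalizable polynomials. Proc. London Math. Soc. **99** (2009).

[La] P. Lavaurs. Systèmes dynamiques holomorphes: explosion de points périodiques paraboliques. Thesis, Orsay, 1989.

[L] M. Lyubich. Geometry of quadratic polynomials: moduli, rigidity and local connectivity. Stony Brook IMS Preprint 1993/9.

[MR] R. Mañé & L. da Rocha. Julia sets are uniformly perfect. Proc. Amer. Math. Soc. **116** (1992).

[McM1] C. McMullen. Hausdorff dimension and conformal dynamics II.[McM2] C. McMullen. The Mandelbrot set is universal. In "The Mandelbrot set, theme and variations", Cambridge University Press, 2000.

[P] P. Pansu. Dimension conforme et sphère à l'infini des variétés à courbure négative. Ann. Acad. Sci. Fenn. Math. **14** (1989).

[QYa] W. Qiu & F. Yang. Quasisymmetric uniformization and Hausdorff dimensions of Cantor circle Julia sets. arXiv:1811.10042.

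[QYi] W. Qiu & Y. Yin. Proof of the Branner–Hubbard conjecture on Cantor Julia sets. Sci. China Ser. A **52** (2009).

[S1] M. Shishikura. The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets. Ann. of Math. **147** (1998).

[S2] M. Shishikura. Bifurcation of parabolic fixed points. In "The Mandelbrot set, theme and variations", Cambridge University Press, 2000.

[Y] F. Yang. Cantor Julia sets with Hausdorff dimension two. Int. Math. Res. Not. (2021).
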